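\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Thin circulant matrices of optimal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for large $k$ and $l\ge(\ln k)^{30k}$ the maximal weight of a Boolean circulant $N\times N$ matrix without all-ones $k\times l$ submatrices is $\Theta_{k,l}(N^{2-1/k})$. For large $k$ this was known only when $l>(k-1)!$. For arbitrary $2\le k\le l$ we obtain the lower bound $\Omega\left(\frac{k+l}{k^2l^2}N^{2-\frac{k+l-2}{kl-1}}\right)$, whose exponent is that of the Erd\H os--Spencer bound for unrestricted matrices. Bounds for sets of integers free of sumsets follow.
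\end{abstract}

\section{Introduction}

Let $2\le k\le l$. A Boolean matrix is {\it $(k,l)$-free}, or thin, when none of its $k\times l$ submatrices consists of ones. Its {\it weight} is its number of ones. A {\it circulant} $N\times N$ matrix is given by a set $S\subset\Z_N$: the entry $(i,j)$ is 1 iff $i+j\in S$.\footnote{Using $i-j$ in place of $i+j$ only permutes the columns.} Call a subset of an abelian group {\it $(k,l)$-free} if it contains no sum $A+B$ with $|A|=k$, $|B|=l$. Thus thin circulant matrices correspond to $(k,l)$-free sets $S\subset\Z_N$, and have weight $N|S|$.

Every $(k,l)$-free $N\times N$ matrix has weight $O_{k,l}(N^{2-1/k})$~\cite{KST}. Among unrestricted matrices the weight $\Omega_{k,l}(N^{2-\beta})$ is attained~\cite{ES}, where
$$\beta=\frac{k+l-2}{kl-1}.$$
Grinchuk and Sergeev~\cite{GS} found circulant ones of weight $\Omega\left(\frac{k+l}{k^2l^2}N^{2-\rho(k,l)}\right)$, with $\beta<\frac{k+l}{kl}\le\rho(k,l)<\frac{k+l+2}{kl}$. For fixed $k,l$, a theorem of Cilleruelo and Tesoro~\cite{CT} raises this to $N^{2-\beta-o(1)}$. The optimal order $N^{2-1/k}$ is reached by circulant matrices for $l>(k-1)!$, see~\cite{PTT,CT}. That construction rests on the norm graphs~\cite{KRS,ARS}. Bukh~\cite{B} lowered the threshold to $l>3^{k+o(k)}$ for unrestricted matrices, but his matrices are not circulant.

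Our main result (Theorem~\ref{main}) is that for all sufficiently large $k$ and
$$l\ge(\ln k)^{30k}$$
there are $(k,l)$-free circulant matrices of weight $\Omega_k(N^{2-1/k})$. So the threshold for circulant matrices drops from $k^{(1+o(1))k}$ to $k^{o(k)}$. Between the two thresholds the earlier lower bounds are improved by a power of $N$, and the new bound has the right order. In fact, the all-ones matrix splits into $O_k(N^{1/k})$ thin circulant matrices.

We also prove (Theorem~\ref{all}) the bound $\Omega\left(\frac{k+l}{k^2l^2}N^{2-\beta}\right)$ for all $k,l,N$. It improves the exponent of~\cite{GS} for every pair $(k,l)$ and removes the loss $N^{o(1)}$ from the two-summand case of~\cite{CT}.

The constant 30 is not optimized, and the main result beats $(k-1)!$ only for very large $k$. We do not reach a threshold $C^k$. Nor do we improve the circuit complexity bounds of~\cite{GS}. They use $k=l=\Theta(\log N)$, where the recent theorem of Dahia, Marciano and Souza~\cite{DMS} gives weight $\Omega(N^2)$ and is stronger than Theorem~\ref{all}.

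The proof of the main result belongs to the random algebraic method~\cite{BBK,B}. From~\cite{B} we take the idea that polynomials of low degree suffice if they interpolate any $k$ vertices. There the vertices are confined to a random variety, which destroys the group structure. We use instead a group of points of a torus. As in~\cite{KRS}, its coordinates are Galois conjugates, and we show that this symmetry forces interpolation in degree polylogarithmic in $k$. Section~2 prepares Theorem~\ref{all}, and Sections~3 and~4 prepare Theorem~\ref{main}.

\section{The number of points in a rectangle}

We use the linear systems of~\cite{GS}.\footnote{Ranks of such systems are also used in~\cite{JLM} to study thresholds in random Cayley sum graphs.} A {\it rectangle} $E$ is a pair of integer sequences $a_1<\dots<a_k$ and $b_1<\dots<b_l$. Let $m(E)$ be the number of distinct sums $a_i+b_j$. The {\it system} of $E$ consists of all equations $x_i+y_j=x_{i'}+y_{j'}$ that $E$ satisfies. Denote its rank by $r(E)$, and put $d(E)=k+l-2-r(E)$.

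\begin{theorem}[Ruzsa~\cite{R}]\label{ruzsa}
If $A,B\subset\R^d$, $|A|=k\le|B|=l$, and $A+B$ has affine dimension $d$, then $|A+B|\ge l+\sum_{i=1}^{k-1}\min\{d,l-i\}$.
\end{theorem}

\begin{lemma}\label{rect}
Every rectangle satisfies $d(E)\le\beta(m(E)-1)$.
\end{lemma}

\begin{proof}
Write $m,r,d$ for the three parameters. Note that $k\beta\le2$, since $l\ge k$.

Suppose $r\le k-1$. Let $t_i$ count the indices $j$ such that $a_i+b_j=a_{i'}+b_{j'}$ for some $i'<i$ and some $j'$. Then $kl-m=\sum t_i$. Choose one equation for each such $j$. As $j'>j$, these $t_i$ equations are linearly independent. Hence $t_i\le r_i$, where $r_i$ is the rank of the equations not involving $x_{i+1},\dots,x_k$. Moreover, $t_i>0$ implies $r_i>r_{i-1}$, because a new variable appears. So the positive $t_i$ are bounded by distinct integers from $[1,r]$, and
$$\beta(m-1)\ge k+l-2-\beta\,\frac{r(r+1)}2\ge k+l-2-r=d.$$

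Suppose $r\ge k$, so that $d<l-1$. The real solutions with $x_1=y_1=0$ form a space of dimension $d$. Regard the $x_i$ and the $y_j$ as linear forms on it. They give two sets which contain 0 and together span the dual space. Their sums coincide exactly when the corresponding sums in $E$ do. By Theorem~\ref{ruzsa}, $m-1\ge g(d)$, where $g(t)=l-1+\sum_{i=1}^{k-1}\min\{t,l-i\}$. The function $\beta g(t)-t$ is concave and positive at $t=0$. At $t=l-1$ it equals $(k-1)(1-k\beta/2)\ge0$. So it is nonnegative at $t=d$.
\end{proof}

\section{Separating cyclic shifts}

In this section $n$ is a sufficiently large prime. For $\psi=\sum\psi_i\sigma^i$ in the ring $\R[\sigma]/(\sigma^n-1)$ put $|\psi|=\sum|\psi_i|$. The ring acts on functions $u:\Z_n\to\R$ by
$$(\psi u)(c)=\sum_i\psi_i\,u(c+i).$$
With $\|u\|=\max|u(c)|$ we have $\|\psi u\|\le|\psi|\,\|u\|$. Probability distributions on $\Z_n$ are treated as elements of the ring. Let $\Lambda$ be the set of elements with integer coefficients summing to zero, and let $\Lambda(t)=\{\psi\in\Lambda:|\psi|\le t\}$. The polynomial $1+X+\dots+X^{n-1}$ is irreducible over $\mathbb Q$, so a nonzero $\psi\in\Lambda$ is coprime to it. Consequently $\psi u=0$ only for constant $u$.

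The first lemma is a version of the standard entropy argument for random walks, cf.~\cite{KV}.

\begin{lemma}\label{smooth}
Let $\pi$ be a distribution with all $\pi_i\le1/2$, and let $m\ge1$. Then $|(\sigma^h-1)\pi^m|\le4\sqrt{(\ln n)/m}$ for some nonzero $h\in\Z_n$.
\end{lemma}

\begin{proof}
Entropy on $\Z_n$ lies in $[0,\ln n]$. So for some $0\le s<m$ the entropy of $\pi^{s+1}$ exceeds that of $\pi^s$ by at most $(\ln n)/m$. This increment is the $\pi$-average over $i$ of the Kullback--Leibler divergence of $\sigma^i\pi^s$ from $\pi^{s+1}$. Pinsker's inequality gives $\sum_i\pi_i|\sigma^i\pi^s-\pi^{s+1}|^2\le2(\ln n)/m$, whence
$$\sum_{i,j}\pi_i\pi_j\,|(\sigma^i-\sigma^j)\pi^s|^2\le8(\ln n)/m.$$
The pairs $i\ne j$ have total weight at least $1/2$. For one of them the square is therefore at most $16(\ln n)/m$. Take $h=i-j$, and observe that multiplication by $\pi^{m-s}$ does not increase the norm.
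\end{proof}

\begin{lemma}\label{teach}
There is an integer $t=O(\log^2n)$, $t\ge2$, such that every $I\subset\Z_n$ with $0<|I|\le n/2$ has a subset $X$ with $|X|\le t$ and $X+c\not\subset I$ for all $c\ne0$.
\end{lemma}

\begin{proof}
Put $m=\lceil64\ln n\rceil$ and $\varepsilon=1/(4m)$. We claim that for every $C\subset\Z_n$ with $|C|\ge2$ there is an $i$ such that
$$0<|\{c\in C:i+c\in I\}|\le(1-\varepsilon)|C|.$$
Assume that $C$ has no such $i$. Let $\pi$ be uniform on $C$, and let $g_s=\pi^s1_I$. We check by induction that the nonzero values of $g_s$ are at least $(1-\varepsilon)^s$. If $g_s(i)>0$, then $i+c_1+\dots+c_s\in I$ for some $c_j\in C$. By the assumption, this stays true when $c_s$ is replaced by any of at least $(1-\varepsilon)|C|$ elements $c\in C$. For all of them $g_{s-1}(i+c)>0$, and the induction step follows.

Thus $g_m$ takes values in $\{0\}\cup[3/4,1]$. Lemma~\ref{smooth} gives $h\ne0$ with $\|(\sigma^h-1)g_m\|\le1/2$. The support of $g_m$ is then invariant under the shift by $h$, and so equals $\Z_n$. But the mean of $g_m$ is $|I|/n\le1/2$. This proves the claim.

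Start with $X=\emptyset$. While $C=\{c:X+c\subset I\}$ has at least two elements, add to $X$ the element $i$ given by the claim. After at most $\varepsilon^{-1}\ln n$ steps $C=\{c_0\}$, and $X+c_0$ is the required set.
\end{proof}

Put $\rho=\lceil4\log_2n\rceil$ and $L=\rho^3$.

\begin{lemma}\label{peak}
Let $v:\Z_n\to\R$ be a nonzero function with $v(0)=0$. Suppose that the numbers $(\chi v)(0)$, $\chi\in\Lambda(2\rho)$, take fewer than $2^\rho$ values. Then there are nonzero $\psi\in\Lambda(L)$ and $\mu\in\Lambda$ with $|\mu|=O(\rho^{24})$ such that
$$(\mu v)(0)-(\mu v)(c)\ge\|\psi v\|>0\qquad\text{for all }c\ne0.$$
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{cramer}
\|v\|\le(\rho L)^\rho\,\|\chi v\|\qquad\text{for all nonzero }\chi\in\Lambda(L).
\end{equation}
Take a maximal set of values of $v$ whose subset sums are distinct. Since $v(i)=((\sigma^i-1)v)(0)$, it has fewer than $\rho$ elements. By maximality, each value of $v$ is a combination of them with coefficients $0,\pm1$. Hence $v=\sum_{j=1}^s\gamma_jw_j$, where $s<\rho$, $\gamma_j\in\R$, $w_j:\Z_n\to\{0,\pm1\}$ and $w_j(0)=0$. After discarding some $w_j$ and changing the $\gamma_j$, we may take the $w_j$ linearly independent. No nontrivial combination of them is constant. So the $\chi w_j$ are linearly independent integer vectors with $\|\chi w_j\|\le L$. Cramer's rule, applied to a nonsingular $s\times s$ minor, gives $|\gamma_j|\le s!\,L^s\|\chi v\|$. This implies~(\ref{cramer}).

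Next we need a nonzero polynomial $P$ of degree less than $L$, with coefficients $0,\pm1$, that is divisible by $(X-1)^\rho$. It comes from a classical pigeonhole argument (see~\cite{BEK}). There are $2^L$ polynomials of degree less than $L$ with coefficients $0,1$. Their first $\rho$ Taylor coefficients at 1 can be chosen in at most $(L^\rho+1)^\rho<2^L$ ways, so a difference of two of them serves as $P$. Division by $X-1$ replaces coefficients by their partial sums, up to sign. Hence the absolute values of the coefficients of $P/(X-1)^\rho$ sum to at most $L^{\rho+1}$. As $L\le n$, the element $P(\sigma^h)\in\Lambda(L)$ is nonzero for every $h\ne0$.

Choose a nonzero $\psi\in\Lambda(L)$ minimizing $\|\psi v\|$, and rescale $v$ so that this minimum is 2. Put $m=\lceil16L^6\ln n\rceil$, $\varepsilon=1/(10m\rho)$ and
$$\Psi(\mu)=\sum_{c\ne0}e^{(\mu v)(c)-(\mu v)(0)}.$$
We claim that for every $\mu\in\Lambda$ some $\chi\in\Lambda(L)$ satisfies $\Psi(\mu+\chi)\le(1-\varepsilon)\Psi(\mu)$. This suffices: starting from $\Psi(0)=n-1$, we reach $\Psi(\mu)\le e^{-2}$ in $\lceil\varepsilon^{-1}(\ln n+2)\rceil=O(\rho^{21})$ steps, each adding at most $L$ to $|\mu|$.

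Suppose the claim fails for some $\mu$. Define a distribution by $\pi_0=1/2$ and $\pi_c=e^{(\mu v)(c)-(\mu v)(0)}/(2\Psi(\mu))$ for $c\ne0$. Let $u=\chi v$ with $\chi\in\Lambda(L)$. The failure for $\sigma^i\chi$ implies $(\pi e^u)(i)\ge(1-\varepsilon)e^{u(i)}$, and this holds for every $i$. So the distribution $\kappa=\pi^{m\rho}$ satisfies
\begin{equation}\label{sub}
\kappa e^u\ge0.9\,e^u\qquad\text{pointwise}.
\end{equation}
By Lemma~\ref{smooth}, there is $h\ne0$ with $|(\sigma^h-1)\pi^m|\le L^{-3}$. Take $\chi=\pm P(\sigma^h)$, with the sign chosen so that $u(i)=\|u\|$ for some $i$. Recall that $\|u\|\ge2$. By~(\ref{sub}), the set of $c$ with $u(i+c)<\|u\|-1$ has $\kappa$-measure at most $0.1/(1-e^{-1})<1/6$. Therefore
$$(\kappa u)(i)\ge\tfrac56(\|u\|-1)-\tfrac16\|u\|\ge\tfrac14\|u\|.$$
On the other hand, $|\kappa\chi|\le L^{\rho+1}L^{-3\rho}$, and~(\ref{cramer}) yields
$$\|\kappa u\|\le L^{1-2\rho}(\rho L)^\rho\|u\|=\rho^{3-2\rho}\|u\|<\tfrac14\|u\|.$$
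This contradiction proves the claim.
\end{proof}

\section{Interpolation on a torus}

Let $k$ be sufficiently large. By the prime number theorem with its classical error term, there is a prime $n$ with $k/\ln k\le k-n\le2k/\ln k$. Fix it and put $r=k-n+1$.

Let $M=M(k)$ be the absolute value of the product of the resultants of $1+X+\dots+X^{n-1}$ with the polynomials $\psi(X)=\sum_{i=0}^{n-1}\psi_iX^i$, over all nonzero $\psi\in\Lambda(L)$. It is nonzero. Let $p\equiv-1\pmod M$ be a prime, and let $F$ be the algebraic closure of $\Fp$. Consider the $k$-dimensional torus
$$G=T\times(F^*)^r,\qquad T=(F^*)^n/F^*,$$
written multiplicatively. Its points are $z=(x,y)$, where $x=(x_i)_{i\in\Z_n}$ is defined up to a common factor. A {\it monomial} is a function $x^\chi y^\alpha=\prod x_i^{\chi_i}\prod y_j^{\alpha_j}$ with $\chi\in\Lambda$ and $\alpha\in\Z^r$.

Define a homomorphism $\Phi:G\to G$ by $x_i\mapsto x_{i-1}^p$, $y_j\mapsto y_j^p$. The points $(\theta,\theta^p,\dots,\theta^{p^{n-1}})$, $\theta\in\mathbb F_{p^n}^*$, form a cyclic subgroup $\Gamma_0\subset T$ of order $1+p+\dots+p^{n-1}$. The group $\Gamma=\Gamma_0\times(\Fp^*)^r$ is fixed pointwise by $\Phi$.

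A set of functions {\it interpolates} a tuple of points if their linear combinations over $F$ take arbitrary prescribed values at these points.

\begin{lemma}\label{points}
There is an integer $d=O(\log^3k)$, independent of $p$, with the following property. Let $\psi=1$, or let $\psi\in\Lambda(L)$ be nonzero. Then the monomials $x^{\psi\chi}y^\alpha$ with $\chi\in\Lambda(d)$, $0\le\alpha_j<k$, interpolate any $k$ distinct points of $\Gamma$.
\end{lemma}

\begin{proof}
Take $t$ from Lemma~\ref{teach} and put $d_0=\lceil t\ln n\rceil+1$. The main step is to show that the $x^\chi$, $\chi\in\Lambda(2d_0)$, interpolate every nonempty $A\subset\Gamma_0$ with $|A|<n$.

In the algebra $F^A$ of functions on $A$, let $R_s$ be the span of the products of at most $s$ functions $z_{ij}=x_i/x_j$, $i\ne j$. These functions separate points, so they generate $F^A$. If $R_{d_0}=R_{d_0-1}$, then $R_{d_0}=F^A$ and the step is done. Assume otherwise.

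The graded algebra $\bigoplus_sR_s/R_{s-1}$ has dimension $|A|$ and a nonzero component of degree $d_0$. Let $Q$ be its quotient by the sum of all graded ideals that vanish in degree $d_0$. Then $0<\dim Q<n$, and every nonzero graded ideal of $Q$ is nonzero in degree $d_0$. The algebra $Q$ is generated by the degree-one classes of the $z_{ij}$, denoted by the same letters. They satisfy
\begin{equation}\label{zero}
z_{ij}z_{jm}=0,
\end{equation}
since the product of these two functions lies in $R_1$. Raising the functions on $A$ to the power $p$ induces a semilinear ring automorphism $\tau$ of $Q$, and $\tau(z_{ij})=z_{i+1,j+1}$.

Start with $w=1$. As long as some generator $z$ satisfies
$$0<\dim zwQ\le(1-1/t)\dim wQ,$$
replace $w$ by $zw$. The process stops with $\deg w\le t\ln n<d_0$. The ideal $U=wQ$ is nonzero in degree $d_0$, so $zU\ne0$ for some generator $z$. Call such generators {\it active}. Multiplication by an active generator has a kernel of dimension less than $(\dim U)/t$ on $U$. Hence no product of at most $t$ active generators annihilates $w$.

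Let $I$ and $I'$ be the sets of first and of second indices of the active generators. They are nonempty, and they are disjoint by~(\ref{zero}). Say $|I|\le n/2$; the other case is symmetric. Take $X\subset I$ from Lemma~\ref{teach}, choose an active $z_{i,j(i)}$ for each $i\in X$, and let $u$ be their product. Then $uw\ne0$. For $c\not\equiv0\pmod n$ the product $\tau^c(u)$ has a factor with first index outside $I$, so $\tau^c(u)w=0$. Thus, for $0\le c,c'<n$, the element $\tau^c(u)\tau^{c'}(w)$ is nonzero exactly when $c=c'$. The $n$ elements $\tau^c(w)$ are therefore linearly independent. This contradicts $\dim Q<n$ and completes the main step.

Put $d=4d_0$. Given at most $k\le2n-3$ points of $\Gamma_0$, select one and divide the rest into two groups of size at most $n-2$. For each group the main step gives a function vanishing on it but not at the selected point. Multiplying the two, we see that the $x^\chi$, $\chi\in\Lambda(d)$, interpolate all the points.

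Now let $\psi\in\Lambda(L)$ be nonzero. A common divisor of $\psi(p)$ and $|\Gamma_0|$ divides $M$, while $|\Gamma_0|\equiv1\pmod M$ because $n$ is odd. So $a\mapsto a^{\psi(p)}$ permutes $\Gamma_0$. As $a^{\psi\chi}=(a^{\psi(p)})^\chi$ on $\Gamma_0$, the monomials $x^{\psi\chi}$ also interpolate any $k$ points of $\Gamma_0$.

Finally, take $k$ points of $\Gamma$ and select one. A combination of the $x^{\psi\chi}$ separates it from the points with a different $x$. A product of fewer than $k$ linear functions of $y$ separates it from those with a different $y$. Their product vanishes at all the points except the selected one.
\end{proof}

Put $D=\lceil(\ln k)^{29}\rceil$, $K=k^2+2$ and $J=\lceil4\ln k\rceil+1$. Let $\M$ be the set of monomials $x^\chi y^\alpha$ with $\chi\in\Lambda(D)$ and $0\le\alpha_j\le k^4$. For tuples $A,B$ of points of $G$, let $AB$ be the tuple of all pairwise products. A {\it grid} is a tuple of points $b_{s,c}\in G$, $1\le s\le J$, $0\le c<n$, in which the $y$-part of $b_{s,c}$ depends only on $c$.

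\begin{lemma}\label{curves}
Let $A$ consist of $k$ distinct points of $\Gamma$, and let $W\subset G$ be an infinite Zariski closed set with $\Phi(W)\subset W$. Then at least one of the following holds:

$(i)$ the tuples $B\in W^K$ such that $\M$ interpolates $AB$ form a set of dimension at least $K$;

$(ii)$ $\M$ interpolates $AB$ for some grid $B$ of points of $W$.
\end{lemma}

\begin{proof}
Choose an irreducible curve $Z\subset W$. Let $V'$ be the span of the monomials with $\chi\in\Lambda(2\rho)$ and $0\le\alpha_j\le2k^3$. Translation multiplies each monomial by a nonzero constant. So the restrictions of $V'$ to all translates of $Z$ have the same dimension. Consider two cases.

Case A. This dimension is at least $2k^3$. Suppose that $\M$ interpolates $AB$ for some $B\in Z^s$, $0\le s<K$. Since $ks<2k^3$, for each $a\in A$ some element of $V'$ vanishes on $AB$ but not on all of $aZ$. A generic linear combination $g$ of these elements does so for all $a$ at once. Pick $b\in Z$ with $g(ab)\ne0$ for every $a\in A$. The products of $g$ with the monomials of Lemma~\ref{points} for $\psi=1$ lie in the span of $\M$, vanish on $AB$, and interpolate $Ab$. So $b$ can be appended to $B$. By induction we find a suitable $B\in Z^K$. Interpolation is an open condition and $Z^K$ is irreducible, whence $(i)$.

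Case B. The dimension is less than $2k^3$. Then every $y_j$ is constant on $Z$, as otherwise its powers would be linearly independent. Hence some $x_i/x_0$ is nonconstant, and it has a pole at some place of $Z$. Let $v(i)$ be the pole order of $x_i/x_0$ at this place, zeros being counted negatively. The pole order of $x^\chi$ is $(\chi v)(0)$. Functions with different pole orders are linearly independent, and $2k^3<2^\rho$. So Lemma~\ref{peak} applies. Take its $\psi$ and $\mu$, and put $\Delta=\|\psi v\|$. The values of $\mu v$ sum to zero, so $(\mu v)(0)\ge\Delta/2$.

The curve $\Phi(Z)$ arises from $Z$ by an automorphism of the field $F$ and a cyclic shift of coordinates. Under this correspondence $x^\chi$ becomes $x^{\sigma\chi}$. Thus, for $0\le c<n$, the curve $Z_c=\Phi^{n-c}(Z)\subset W$ has a place $\mathfrak p_c$ at which every $x^\chi$ has pole order $(\chi v)(c)$. Also, $y$ is constant on $Z_c$.

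By Lemma~\ref{points}, some $k$ monomials $\omega_i=x^{\psi\chi^{(i)}}y^{\alpha^{(i)}}$ with $\chi^{(i)}\in\Lambda(d)$ interpolate $A$. Their pole orders at each $\mathfrak p_c$ lie in $[-d\Delta,d\Delta]$. For $1\le s\le J$ and $0\le c<n$, define the {\it block} $(s,c)$ to consist of the $k$ monomials
$$x^{\nu(s,c)}\omega_1,\ \dots,\ x^{\nu(s,c)}\omega_k,\qquad\nu(s,c)=5ds\,\sigma^{-c}\mu.$$
They belong to $\M$, since $5dJ|\mu|+dL=O(\log^{28}k)$.

Order the pairs $(s,c)$ lexicographically. The pole order of $x^{\nu(s',c')}$ at $\mathfrak p_c$ is $5ds'(\mu v)(c-c')$. If $(s',c')$ precedes $(s,c)$, this is less than $5ds(\mu v)(0)$ by at least $5d\Delta/2>2d\Delta$. Consequently, at $\mathfrak p_c$ every monomial of the block $(s,c)$ has a greater pole order than every monomial of the preceding blocks.

Choose the points $b_{s,c}\in Z_c$ in the same order, keeping nonsingular the square matrix of values of the blocks used so far at the products $ab_{s,c}$ obtained so far. To add the pair $(s,c)$, view the enlarged determinant as a function of $b\in Z_c$. Expand it by Laplace's rule along the $k$ rows $ab$, $a\in A$. Each term is a constant times the product of $k$ of the monomials, evaluated at $b$. For the term that uses the new block the constant is nonzero, by the induction hypothesis and the choice of the $\omega_i$. This term has a greater pole order at $\mathfrak p_c$ than any other. So the determinant is nonzero at some $b\in Z_c$, which we take as $b_{s,c}$. The resulting grid satisfies $(ii)$.
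\end{proof}

\section{The weight of thin circulant matrices}

We pass between groups by the usual device of Freiman maps, cf.~\cite{CT}.

\begin{lemma}\label{transfer}
Let $S$ be $(k,l)$-free. Let $\phi$ be an injection of $S$ into an abelian group such that $\phi(s_1)+\phi(s_2)=\phi(s_3)+\phi(s_4)$ implies $s_1+s_2=s_3+s_4$. Then $\phi(S)$ is $(k,l)$-free.
\end{lemma}

\begin{proof}
If $a_i+b_j=\phi(s_{ij})$ for $k$ distinct $a_i$ and $l$ distinct $b_j$, then $s_{ij}=s_{i1}+(s_{1j}-s_{11})$. The $s_{i1}$ are distinct, and so are the $s_{1j}$. This is impossible in $S$.
\end{proof}

\begin{theorem}\label{all}
For all $2\le k\le l$ and all $N$ there is a $(k,l)$-free circulant $N\times N$ matrix of weight $\Omega\left(\frac{k+l}{k^2l^2}N^{2-\frac{k+l-2}{kl-1}}\right)$. The implied constant is absolute.
\end{theorem}

\begin{proof}
Put $H=\lceil N/2\rceil$, $s=k+l-2$, $\gamma=s/(2ek^2l^2)$ and $\delta=\gamma H^{-\beta}$. Include each of the numbers $0,\dots,H-1$ in a set $S$ independently with probability $\delta$. A forbidden sum inside $S$ comes from a rectangle with $b_1=0$ and all coordinates in $[0,H)$.

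As in~\cite{GS}, group these rectangles by their systems. A system of rank $j$ is determined by $j$ independent equations, so there are at most $\binom{k^2l^2}{j}$ such systems. The system of $E$ is shared by at most $H^{d(E)+1}$ of our rectangles, and each of them lies in $S$ with probability at most $\delta^{m(E)}$. By Lemma~\ref{rect} and the inequality $m(E)\ge k+l-1$,
$$H^{d(E)+1}\delta^{m(E)}\le\delta H\gamma^{m(E)-1}\le\delta H\gamma^s.$$
The expected number of rectangles in $S$ is therefore at most
$$\delta H\gamma^s\sum_{j=0}^s\binom{k^2l^2}{j}\le\delta H\left(\frac{ek^2l^2\gamma}{s}\right)^s\le\frac{\delta H}4.$$
Delete one point from each of them. For some outcome this leaves a $(k,l)$-free set of at least $3\delta H/4$ integers. Since $2(H-1)<N$, Lemma~\ref{transfer} shows that it remains $(k,l)$-free modulo $N$.
\end{proof}

For the main theorem we need two standard facts. The first is Kushnirenko's bound~\cite[\S5.5]{F}: over an algebraically closed field, $k$ Laurent polynomials in $k$ variables with exponents in a convex polytope $\Pi$ have at most $k!\operatorname{vol}\Pi$ isolated common zeros with nonzero coordinates. The second is the Lefschetz principle~\cite{Ma}: a first-order sentence in the language of fields that holds in $\mathbb C$ holds in every algebraically closed field of sufficiently large characteristic.

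\begin{theorem}\label{main}
Let $k$ be sufficiently large and $l\ge(\ln k)^{30k}$. For every $N$, the all-ones $N\times N$ matrix is a sum of $O_k(N^{1/k})$ Boolean $(k,l)$-free circulant matrices. Hence the maximal weight of a $(k,l)$-free circulant $N\times N$ matrix is $\Theta_{k,l}(N^{2-1/k})$.
\end{theorem}

\begin{proof}
We first partition $\Gamma$ into at most $p$ sets that are $(k,l)$-free, assuming $p$ is large in terms of $k$. Let $V$ be the span of $\M$; it contains the constants. If $\M$ interpolates a tuple of $j$ points, then the functions $f\in V$ constant on that tuple form a subspace of codimension $j-1$.

Consider the triples $(f,A,B)\in V\times G^k\times G^K$ such that $\M$ interpolates $AB$ and $f$ is constant on $AB$. They form a constructible set of dimension at most
$$k^2+kK+\dim V-(kK-1)=\dim V+K-1.$$
So the set $\mathcal E_1$ of those $f$ whose fibre has dimension at least $K$ has dimension less than $\dim V$.

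Next consider the same triples with $B$ a grid. Grids form a variety of dimension $n(r+J(k-r))$. These triples therefore form a set of dimension at most
$$k^2+n(r+J(k-r))+\dim V-(knJ-1)=\dim V+k^2+1-nr(J-1).$$
This is less than $\dim V$, because $nr(J-1)\ge\frac k2\cdot\frac k{\ln k}\cdot4\ln k=2k^2$. Let $\mathcal E_2$ be the projection of this set to $V$.

The definitions of $\mathcal E_1$ and $\mathcal E_2$ do not involve $p$ or $\Phi$. They are first-order conditions on the coefficients of $f$, since the dimension of a fibre is definable. The dimension counts hold over every algebraically closed field. Over $\mathbb C$, the set $\mathcal E_1\cup\mathcal E_2$ is constructible over $\mathbb Q$ and is not dense. So a nonzero polynomial $\Xi$ with integer coefficients, depending only on $k$, vanishes on it. By the Lefschetz principle, $\Xi$ vanishes on $\mathcal E_1\cup\mathcal E_2$ over $F$ as well when $p$ is large. We may also assume that $\Xi\not\equiv0\pmod p$ and $\deg\Xi<p$.

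Let $V_0$ consist of the functions $f=\sum f_{\chi,\alpha}x^\chi y^\alpha\in V$ with $f_{\sigma\chi,\alpha}=f_{\chi,\alpha}^p$ for all $\chi,\alpha$. This is an $\Fp$-space, and it contains an $F$-basis of $V$. Indeed, a nonzero $\chi$ has an orbit of length $n$, on which the coefficients can be any sequence $(\theta,\theta^p,\dots,\theta^{p^{n-1}})$ with $\theta\in\mathbb F_{p^n}$, and these sequences span $F^n$. A nonzero polynomial of degree less than $p$ cannot vanish at all points with coordinates in $\Fp$. Writing $\Xi$ in this basis, we find $f\in V_0$ outside $\mathcal E_1\cup\mathcal E_2$. It satisfies $f(\Phi z)=f(z)^p$, and so maps $\Gamma$ to $\Fp$.

Take $\gamma\in\Fp$ and a set $A$ of $k$ points of $\Gamma$. The closed set
$$W=\{z\in G:f(az)=\gamma\text{ for all }a\in A\}$$
is mapped into itself by $\Phi$. If it were infinite, Lemma~\ref{curves} would put $f$ in $\mathcal E_1$ or in $\mathcal E_2$. So $W$ is finite. In the coordinates $x_i/x_0$ and $y_j$, the exponents of its $k$ equations lie in the product of an $(n-1)$-dimensional $\ell_1$-ball of radius $D$ and the cube $[0,k^4]^r$. Kushnirenko's bound gives
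$$|W|\le k!\,\frac{(2D)^{n-1}}{(n-1)!}\,k^{4r}\le(2D)^kk^{5r}=D^ke^{O(k)}<(\ln k)^{30k}\le l.$$
Thus every level set of $f$ on $\Gamma$ is $(k,l)$-free.

It remains to pass to $\Z_N$. For bounded $N$ the partition into singletons will do, so let $N$ be large. By the prime number theorem for progressions, there is a prime $p\equiv-1\pmod M$ in $[Y/2,Y]$, where $Y=(N/2^{r+2})^{1/k}$. Write $\Gamma\cong\Z_{m_0}\times\dots\times\Z_{m_r}$, with $m_0=|\Gamma_0|$ and $m_1=\dots=m_r=p-1$. Put $H_0=1$ and $H_{i+1}=2m_iH_i$. Since $p^k/2\le|\Gamma|\le2p^k$, the number $H_{r+1}=2^{r+1}|\Gamma|$ satisfies $H_{r+1}\le N=O_k(H_{r+1})$. Define
$$\phi(s_0,\dots,s_r)=\sum_is_iH_i,\qquad0\le s_i<m_i.$$
The addition of two values of $\phi$ produces no carries, and the result is less than $N$. By Lemma~\ref{transfer}, $\phi(\Gamma)\subset\Z_N$ is a union of at most $p$ sets that are $(k,l)$-free.

The integers in $[0,H_{r+1})$ are covered by $2^{r+1}$ translates of $\phi(\Gamma)$, so $\Z_N$ is covered by $O_k(1)$ translates. Translates and subsets of $(k,l)$-free sets are $(k,l)$-free. Hence $\Z_N$ has a partition into $O_k(p)=O_k(N^{1/k})$ such sets, which is the first assertion. The largest part gives a matrix of weight $\Omega_k(N^{2-1/k})$, and the matching upper bound is that of~\cite{KST}.
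\end{proof}

\section{Corollaries}

Let $F_{k,l}(N)$ be the largest size of a $(k,l)$-free subset of $\{1,\dots,N\}$. Such sets were introduced by Erd\H os and Harzheim~\cite{EH}, who proved that $F_{k,l}(N)=O_{k,l}(N^{1-1/k})$. A set that is $(k,l)$-free modulo $N$ is also $(k,l)$-free in $\Z$. So Theorem~\ref{all} gives the following bound, which answers Problem~3 of~\cite{T}.

\begin{corol}
$F_{k,l}(N)=\Omega_{k,l}\left(N^{1-\frac{k+l-2}{kl-1}}\right)$ for all $2\le k\le l$.
\end{corol}

Cilleruelo and Tesoro~\cite[Conjecture~1]{CT} expect the upper bound to be sharp for all $k\le l$. Theorem~\ref{main} confirms this in a new range.

\begin{corol}
If $k$ is sufficiently large and $l\ge(\ln k)^{30k}$, then $F_{k,l}(N)=\Theta_{k,l}(N^{1-1/k})$.
\end{corol}

Finally, the partition in Theorem~\ref{main} is a colouring without monochromatic sums. Applying the bound of~\cite{EH} to the largest colour class shows that its number of colours has the optimal order.

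\begin{corol}
For the same $k$ and $l$, the least $N$ such that every $t$-colouring of $\{1,\dots,N\}$ contains a monochromatic sum $A+B$ with $|A|=k$ and $|B|=l$ is $\Theta_{k,l}(t^k)$.
\end{corol}

\end{document}
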